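\documentclass[oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcG}{\mathcal{G}}
\newcommand{\mcJ}{\mathcal{J}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\mcQ}{\mathcal{Q}}
\newcommand{\mfc}{\mathfrak{c}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\ce}[1]{\lceil #1\rceil}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\spec}{Spec}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{con}[thm]{Construction}

\title[Halphen's Problem for Integral Curves]{Halphen's Problem for Integral Curves of Large Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
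\begin{abstract}
For every $n\geq 4$ and every sufficiently large $d$, we determine all arithmetic genera of non-degenerate integral curves of degree $d$ in complex projective $n$-space. Apart from contributions of del Pezzo and Veronese surfaces when $n\leq 9$, the answer is an explicit union of intervals. The main step is a sharp bound for the genus of a curve in a given class on a non-normal scroll of small degree.

We also estimate the smallest genus which does not occur: it equals $d^2/(2\sigma)$, where $\sigma-n$ has order of magnitude $n^{1/4}$.
\end{abstract}
\keywords{Projective curves, arithmetic genus, Halphen's problem, Castelnuovo theory, non-normal scrolls, conductor}
\subjclass[2020]{Primary: 14H50; Secondary: 14H20, 14J26, 14N05}
\maketitle

\section{Introduction}
\subsection{Motivation and Background}
Which integers arise as the genus of a non-degenerate curve of degree $d$ in $\PP^n$? This question goes back to Halphen and Castelnuovo. For smooth curves it was answered by Gruson and Peskine \cite{gp} when $n=3$ and by Rathmann \cite{rathmann} when $n=4,5$. For larger $n$, Ciliberto \cite{ciliberto} and P\u{a}s\u{a}rescu \cite{pasarescu} constructed smooth curves of every genus up to a bound which is roughly $3d^2/(8n)$.

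The classical upper bounds, on the other hand, are statements about the arithmetic genus of arbitrary \emph{integral} curves. This is true of Castelnuovo's bound and of its refinements by Eisenbud and Harris \cite{harris} and by Chiantini, Ciliberto, and Di Gennaro \cite{ccd}. In this generality, the question asks for the Hilbert polynomials of the prime ideals of curves in $\PP^n$. The refined bounds show that some values below Castelnuovo's bound are missing, and they locate the top of each of a sequence of ranges. They do not say which values within these ranges occur. We answer this question for all $n\geq 4$ once $d$ is large.

\subsection{Our Approach and Results}
The ground field is $\CC$, and we fix $n\geq 4$. Curves and surfaces are integral and projective, and \emph{genus} means arithmetic genus. An integer $g$ \emph{occurs} in degree $d$ if some non-degenerate curve of degree $d$ in $\PP^n$ has genus $g$.

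A curve of large genus lies on a surface of small degree, which is usually a scroll. On the normalization of the scroll the genus is given by adjunction. What has to be understood is how much the genus can grow when we pass to the scroll itself. We control this growth by means of the conductor, and we show that in the relevant range every value up to our bound is attained.

To state the result, let $k\geq 0$ and $a\geq 1$ be integers. Throughout the paper we write
\[
s=n-1+k,\qquad b=d-as,\qquad d-1=ms+\epsilon\quad(0\leq \epsilon<s).
\]
Set $\gamma_k(a)=(a-1)(d-1)-s\binom a2$ and
\[
\Delta_k(a)=\begin{cases}
ka+\fl{kb/(k+1)}& \text{if } b\geq 0,\\[2pt]
\max\big\{ka+\fl{b/2},\ \fl{k/2}a+(k\bmod 2)\big\}& \text{if } b<0.
\end{cases}
\]
The largest value of $\gamma_k$ is $M_k=\gamma_k(m+1)=\binom m2s+m\epsilon$, and the Eisenbud--Harris numbers are
\[
\pi_k=M_k+km+\max\big\{0,\ k+\fl{(\epsilon+1-s)/2}\big\}=\frac{d^2}{2s}+O(d).
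\]
We consider the intervals
\[
I_k(a)=[\gamma_k(a),\ \gamma_k(a)+\Delta_k(a)],\qquad J_k=[M_k,\ \pi_k].
\]
Finally, $\kappa$ denotes the least positive integer with $(\kappa^2+\kappa-1)^2>n+\kappa$; see Table~\ref{table:kappa}.

\begin{table}[ht]
\begin{tabular}{|c|c|c|c|c|}
\hline
$n$ & $4$--$22$ & $23$--$117$ & $118$--$356$ & $357$--$835$\\
\hline
$\kappa$ & $2$ & $3$ & $4$ & $5$\\
\hline
\end{tabular}
\vspace{.3cm}
\caption{The Threshold $\kappa$}\label{table:kappa}
\end{table}

\begin{thm}[See \S\ref{sec:realize} and \S\ref{sec:proof}]\label{thm:main}
For each $n\geq 4$ there is a $d_0$ such that for $d\geq d_0$, an integer $g\geq 0$ occurs in degree $d$ if and only if one of the following holds:
\begin{enumerate}
\item\label{item:low} $g\leq \pi_\kappa$;
\item\label{item:I} $g\in I_k(a)$ for some $0\leq k<\kappa$ and $1\leq a\leq d/\ce{s/2}$;
\item\label{item:J} $g\in J_k$ for some $1\leq k<\kappa$;
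\item\label{item:dp} $n\leq 9$, and $g$ is the genus of a smooth curve of degree $d$ on a smooth del Pezzo surface of degree $n$ in $\PP^n$;
\item\label{item:ver} $n=5$, $d$ is even, and $g=\binom{d/2-1}{2}$.
\end{enumerate}
\end{thm}

\begin{rem}
For $g>\pi_\kappa$, condition (\ref{item:dp}) is purely numerical. We will see in \S\ref{sec:proof} that it holds as soon as the Picard lattice contains a class of degree $d$ and genus $g$. Explicitly, either there are integers $x,x_1,\ldots,x_{9-n}$ with
\[
d=3x-\sum x_i,\qquad 2g-2+d=x^2-\sum x_i^2,
\]
or $n=8$ and there are integers $x,y$ with $d=2(x+y)$ and $g=(x-1)(y-1)$.
\end{rem}

\begin{ex}[Curves in $\PP^{10}$]
Here $\kappa=2$, so every genus up to $\pi_2\sim d^2/22$ occurs. The larger genera which occur lie in $J_1$ or have the form
\[
(a-1)(d-1-\tfrac92a)\qquad\text{or}\qquad (a-1)(d-1-5a)+j,
\]
where $1\leq a\leq d/5$ and $0\leq j\leq\max\{\fl{d/2}-4a,1\}$. For $d/12\leq a<d/10$, consecutive intervals of the second kind overlap. Thus there is a second range without gaps, extending from about $7d^2/144$ to $\pi_1\sim d^2/20$.
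\end{ex}

Our second result shows that the threshold $\kappa$ has the correct order of magnitude. Let $\kappa'$ be the largest positive integer with $4\kappa'^2(\kappa'-1)^2\leq n-2$.

\begin{thm}[See \S\ref{sec:gap}]\label{thm:gap}
Let $G(d)$ be the least non-negative integer which does not occur in degree $d$. As $d\to\infty$,
\[
\frac{d^2}{2(n-1+\kappa)}-O(d)\leq G(d)\leq \frac{d^2}{2(n-1+\kappa')}+o(d^2).
\]
\end{thm}

\noindent As functions of $n$, we have $\kappa=n^{1/4}+O(1)$ and $\kappa'=(n/4)^{1/4}+O(1)$.

\begin{rem}
We make no attempt to compute $d_0$. The theorem of Eisenbud and Harris which we use already requires a degree exponential in $n$. Our curves are in general singular, and we do not determine which of these genera are attained by smooth curves.
\end{rem}

\subsection{Related Work and Organization}
The work closest to ours is that of Di Gennaro and Franco \cite{df}. They find the \emph{maximal} genus of an integral curve of large degree on a surface of given degree $s\leq 2n-4$ and given sectional genus. We need a bound for each divisor class separately, and their estimate for $\chi(\CO_S)$ is one ingredient in its proof. In Proposition~\ref{prop:vertical} we detect the colength of a subalgebra on a divisor of bounded degree, where it can be compared with the codimension of a linear series. For projections of curves, this technique is found in the work of Buczy\'nski, Ilten, and Ventura \cite[\S2.2 and Theorem 4.1]{biv}.

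Two neighboring problems have answers without gaps. These concern the geometric genus of integral curves, treated by Tannenbaum \cite{tannenbaum}, and the arithmetic genus of locally Cohen--Macaulay one-dimensional schemes, treated by Nagel \cite{nagel}.

The paper proceeds as follows. In \S\ref{sec:scrolls} we construct singular curves on non-normal scrolls, and in \S\ref{sec:realize} we deduce that all genera listed in Theorem~\ref{thm:main} occur. The matching upper bound is proved in \S\ref{sec:bound}. We complete the proofs of both theorems in \S\ref{sec:classify}.

\section{Curves on Scrolls}\label{sec:scrolls}
\subsection{Preliminaries}
From now on $d$ is sufficiently large with respect to $n$, and implied constants may depend on $n$. We have
\begin{equation}\label{eqn:sums}
\gamma_k(a)=\sum_{i=1}^{a-1}(d-1-is),\qquad M_k=\sum_{i\geq 1}\max\{0,d-1-is\}.
\end{equation}
In particular, $\gamma_k(a+1)-\gamma_k(a)=b-1$. For bounded $k$ and $a=O(d)$,
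\begin{equation}\label{eqn:asymp}
\gamma_k(a)=\frac{d^2-b^2}{2s}+O(d),\qquad
\pi_k=\frac{d^2}{2s}+\Big(\frac{k-1}{s}-\frac12\Big)d+O(1).
\end{equation}

Note that $2\leq\kappa\leq n-2$. If $1\leq k<\kappa$ and $w=k(k+1)$, then
\begin{equation}\label{eqn:small}
w^2\leq s+2w,\qquad s\geq 4k,\qquad n-2k>(k+1)^2/4.
\end{equation}
The first inequality is the minimality of $\kappa$. For $k\geq 2$ it gives $s\geq 4w$, which implies the other two. For $k=1$ these follow from $n\geq 4$.

\begin{lemma}\label{lemma:neg}
Let $1\leq k<\kappa$ and $a\leq 2d/s$. If $I_k(a)$ contains a number larger than $\pi_\kappa$, then $-b<as/3$. In particular, $a\leq d/\ce{s/2}$.
\end{lemma}
\begin{proof}
Since $\Delta_k(a)=O(d)$, \eqref{eqn:asymp} gives $b^2/d^2\leq(\kappa-k)/(n-1+\kappa)+o(1)$. This fraction is at most $1/5$: for $\kappa=2$ use $n\geq 4$, and for $\kappa\geq 3$ use $n-1+\kappa\geq(\kappa^2-\kappa-1)^2$. Thus $-2b<d=as+b$. The last claim follows from $\ce{s/2}\leq 2s/3$.
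\end{proof}

By a \emph{scroll} we mean a $\PP^1$-bundle $\varpi\colon X\to B$ over a smooth curve of genus $q$, together with a divisor $H$ such that $H\cdot F=1$ for a fiber $F$. Suppose that $H^2=s$. A curve $\widetilde C\subset X$ with $H\cdot\widetilde C=d$ and $F\cdot\widetilde C=a$ is numerically equivalent to $aH+bF$. Since $K_X\equiv -2H+(s+2q-2)F$, we obtain
\begin{equation}\label{eqn:adj}
p_a(\widetilde C)=\gamma_k(a)+aq,\qquad \widetilde C^2=a(2d-as).
\end{equation}
Any curve on $X$ with negative self-intersection is a section of $\varpi$ \cite[Propositions V.2.20 and V.2.21]{hartshorne}.

\subsection{The Basic Construction}
Let $e_1\geq 0$ and $e_2\geq 1$ satisfy $e_1+e_2=s$. Consider the scroll $X=\PP(\CO(e_1)\oplus\CO(e_2))$ over $\PP^1$, with tautological divisor $H$ and fibers $F_t$. In fiber coordinates $x,y$, the sections of $aH+bF$ are the forms
\[
\sum_{i=0}^a z_i\,x^{a-i}y^i,\qquad z_i\in H^0(\CO_{\PP^1}(d_i)),\quad d_i'=(a-i)e_1+ie_2+b,\quad d_i:=d_i'.
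\]
In this section and the next, $d_0,\ldots,d_a$ always denote these degrees. Let $D$ be the section $y=0$.

\begin{lemma}\label{lemma:bertini}
Let $\Sigma\subset\PP^1$ be finite, and assume that $d_0\geq 0$ and $d_i>|\Sigma|$ for $1\leq i\leq a$. Choose a set $Z$ of $d_0$ points of $D$ not lying over $\Sigma$, and for each $t\in\Sigma$ a set $Z_t$ of $a$ points of $F_t\setminus D$. Then some smooth curve $\widetilde C\in|aH+bF|$ meets $D$ transversally in $Z$ and meets each $F_t$, $t\in\Sigma$, transversally in $Z_t$.
\end{lemma}
\begin{proof}
Let $z_0$ be an equation of $Z$. By interpolation we may choose $z_1,\ldots,z_a$ so that the resulting form $\Phi$ cuts out $Z_t$ on each $F_t$. Consider the linear system spanned by $\Phi$ and all forms vanishing on $D$ and on these fibers. Its base locus is $Z\cup\bigcup Z_t$, and at these points a general member is transverse to $D$ or to $F_t$. By Bertini's theorem a general member is therefore smooth. It is connected, since $aH+bF$ is nef with self-intersection $a(d_0+d_a)>0$.
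\end{proof}

\begin{con}\label{con}
Choose basepoint free series $V_i\subset H^0(\CO_{\PP^1}(e_i))$ with $\dim V_1+\dim V_2=n+1$. They define maps $f_i\colon\PP^1\to\Lambda_i$ to complementary linear subspaces of $\PP^n$. The series $xV_1\oplus yV_2$ defines a morphism $\phi\colon X\to\PP^n$ which maps $F_t$ isomorphically onto the line joining $f_1(t)$ and $f_2(t)$. We have $\phi^{-1}(\Lambda_1)=D$, and away from $D$ the composition of $\phi$ with the projection from $\Lambda_1$ is $f_2\circ\varpi$.

We will always take $f_2$ to be a birational immersion, so $\phi$ is a birational immersion on $X\setminus D$. A branch crossing $D$ transversally over $t$ maps to a smooth branch whose tangent line projects from $\Lambda_1$ to $f_2(t)$.

Take $\widetilde C$ as in Lemma~\ref{lemma:bertini}, and assume $d>s$. Then $C=\phi(\widetilde C)$ has degree $d$. It is non-degenerate, because hyperplane sections of $\phi(X)$ have degree $s$. By \eqref{eqn:adj} its genus is $\gamma_k(a)+j$, where $j$ is the sum of the delta invariants of its singularities. A point with $\mu$ smooth branches having independent tangent directions contributes $\mu-1$ to $j$.
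\end{con}

\subsection{Folding a Directrix and Gluing Rulings}
In our first application of Construction~\ref{con}, the singularities of $C$ lie on the image of $D$.

\begin{prop}\label{prop:fold}
Let $k\geq 1$ and $s<d$. Then $\gamma_k(a)+j$ occurs in degree $d$ in each of the following cases:
\begin{enumerate}[(i)]
\item $b\geq 0$, $k\leq n-2$, and $0\leq j\leq ka+\fl{kb/(k+1)}$;
\item $b\geq 0$ and $0\leq j\leq\fl{((k+1)a+b)/2}$;
\item $b\leq 0$, $a(s-2k)+b>0$, and $0\leq j\leq ka+\fl{b/2}$.
\end{enumerate}
\end{prop}
\begin{proof}
We take $\Sigma=\emptyset$ and let $V_2$ be complete, so that $\phi$ embeds $X\setminus D$. Any $e_2+1$ points of $f_2(\PP^1)$ are independent. Hence, if each fiber of $f_1$ contains at most $e_2+1$ points of $Z$, then $j=|Z|-|f_1(Z)|$.

For (i) and (ii), let $e_1=k+1$ and $e_2=n-2$, and let $V_1$ be a basepoint free pencil. Then $f_1$ has degree $k+1$, and $|Z|=(k+1)a+b$. If $k\leq n-2$, we can arrange for $|f_1(Z)|$ to be any integer between $|Z|/(k+1)$ and $|Z|$. For arbitrary $k$, using at most two points in each fiber, we obtain any integer between $|Z|/2$ and $|Z|$.

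For (iii), let $e_1=2k$, $e_2=s-2k$, and $V_1=\langle 1,t^2,\ldots,t^{2k}\rangle$. The hypotheses give $e_2\geq1$, $d_0=2ka+b\geq 0$, and $d_a>0$. As $d_i$ is linear in $i$, Lemma~\ref{lemma:bertini} applies. The map $f_1$ is two-to-one, so $j$ can be any integer from $0$ to $\fl{d_0/2}$.
\end{proof}

In the second application, we identify fibers of the scroll in pairs.

\begin{prop}\label{prop:glue}
Let $0\leq k\leq\kappa$.
\begin{enumerate}[(i)]
\item If $k=0$, $a\ce{s/2}\leq d$, and $as\neq 2d$, then $\gamma_0(a)$ occurs.
\item Suppose that $\fl{s/2}>2\fl{k/2}$, $\ce{s/2}>2\ce{k/2}$, and $a\fl{s/2}+b>k+1$. Then $\gamma_k(a)+j$ occurs for $0\leq j\leq\fl{k/2}a+(k\bmod 2)$.
\item If $\epsilon<n$, then $M_k+j$ occurs for $0\leq j\leq km$.
\end{enumerate}
\end{prop}
\begin{proof}
Fix distinct points $t_1,t_1',t_2,t_2',\ldots$ of $\CC$. For $e>2u$, let $V(e,u)$ be the space of polynomials $v$ of degree at most $e$ with $v(t_i)=v(t_i')$ for $i\leq u$. This is a complete series of degree $e$ on a rational curve with $u$ nodes. It has dimension $e+1-u$ and embeds that nodal curve.

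For (i) and (ii), take
\[
e_1=\fl{s/2},\quad e_2=\ce{s/2},\quad u_1=\fl{k/2},\quad u_2=\ce{k/2},\quad V_i=V(e_i,u_i),
\]
and $\Sigma=\{t_i,t_i'\ |\ i\leq u_2\}$. The hypotheses of Lemma~\ref{lemma:bertini} hold. In (i), $\phi$ is an embedding and we are done. In (ii), the fibers over $t_i$ and $t_i'$ have the same image for $i\leq u_1$. If $k$ is odd, the images of the last pair of fibers meet in one point, which lies in $\Lambda_2$. No other points of $X$ are identified. By choosing the sets $Z_t$ suitably, we can therefore make $\phi$ identify exactly $j$ pairs of points of $\widetilde C$, for any $0\leq j\leq u_1a+u_2-u_1$. Each pair gives a node, since the two branches project isomorphically onto the branches of a node of $f_2(\PP^1)$.

For (iii), take $e_1=0$, $V_1=\CC$, $e_2=s$, and $V_2=V(s,k)$; note that $s>2k$ since $k\leq n-2$. Let $\Sigma=\{t_i,t_i'\ |\ i\leq k\}$ and $a=m$, so that $b=\epsilon+1$. Now $\phi(X)$ is a cone with $k$ double rulings, on which we can place any number $j\leq km$ of nodes as before. The curve $C$ has $b\leq n$ branches through the vertex. Since $\dim V_2=n$, their tangent directions are independent for general $Z$. The genus is thus $\gamma_k(m)+\epsilon+j=M_k+j$.
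\end{proof}

\section{Realizing the Genera}\label{sec:realize}
For $k\geq 1$, set $w=k(k+1)$ if $k\leq n-2$ and $w=k+1$ otherwise, and define
\[
\ell_k=\gamma_k\big(\ce{d/(s+w)}\big).
\]
For bounded $k$, \eqref{eqn:asymp} gives
\begin{equation}\label{eqn:ell}
\ell_k=\frac{d^2}{2s}\Big(1-\frac{w^2}{(s+w)^2}\Big)+O(d)=\frac{d^2}{2\sigma_k}+O(d),\qquad \sigma_k=s+\frac{w^2}{s+2w}.
\end{equation}

\begin{lemma}\label{lemma:chain}
Let $k\geq 1$ and $s<d$. Every integer $g$ with $\ell_k\leq g<M_k$ occurs. If $k\leq\kappa$, then such a $g$ lies in $I_k(a)$ for some $a\leq m$, and every integer in $J_k$ occurs as well.
\end{lemma}
\begin{proof}
We have $\gamma_k(a)\leq g<\gamma_k(a+1)$ for some $a$ with $d/(s+w)\leq a\leq m$. Then $1\leq b\leq wa$ and $g-\gamma_k(a)<b$. The inequality $b\leq wa$ shows that the range for $j$ in Proposition~\ref{prop:fold} includes $[0,b]$; here we use (i) if $k\leq n-2$ and (ii) otherwise. This proves the first two claims.

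Now let $k\leq\kappa$. If $\epsilon+1-s\geq-2k$, then Proposition~\ref{prop:fold}(iii) with $a=m+1$ yields all of $J_k$. Otherwise $\pi_k=M_k+km$ and $\epsilon<n$, so Proposition~\ref{prop:glue}(iii) does.
\end{proof}

\begin{prop}\label{prop:low}
Every integer $g$ with $0\leq g\leq\pi_\kappa$ occurs.
\end{prop}
\begin{proof}
For $g\leq d-n$, a smooth curve of genus $g$ has a non-special very ample divisor of degree $d$ \cite[\S IV.6]{hartshorne}, and we take a general projection to $\PP^n$.

Write $x=\ce{d/(s+w)}-1$, and let $k^*$ be the first $k\geq 20n$ for which $x\leq 1$. Then $s<d$ for all $k\leq k^*$, and $\ell_{k^*}\leq d-n$. By Lemma~\ref{lemma:chain}, it suffices to show that $\ell_k\leq M_{k+1}$ for $\kappa\leq k<k^*$.

For $k<20n$ this follows from \eqref{eqn:ell} once we know that $\sigma_k>s+1$, or equivalently that $(w-1)^2>n+k$. For $\kappa\leq k\leq n-2$ this holds by the choice of $\kappa$. For $k\geq n-1\geq3$ it holds because $k^2>2k+1$.

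Suppose that $20n\leq k<k^*$, so $2\leq x\leq(d-1)/(n+2k)$. Then
\[
y:=d-1-(x+1)(n+k)\geq(d-1)\Big(1-\frac32\cdot\frac{21}{41}\Big)\geq\frac{d-1}5.
\]
By \eqref{eqn:sums},
\[
M_{k+1}-\ell_k=\sum_{i\geq0}\max\{0,y-i(n+k)\}-\binom{x+1}2\geq\frac{(d-1)^2}{50(n+k)}-\frac{(d-1)^2}{(n+k)^2},
\]
which is positive since $n+k\geq 84$.
\end{proof}

\begin{prop}\label{prop:exist}
Every integer $g\geq0$ listed in Theorem~\ref{thm:main} occurs.
\end{prop}
\begin{proof}
Cases (\ref{item:dp}) and (\ref{item:ver}) are clear, the latter using the Veronese surface. We have just dealt with (\ref{item:low}) and (\ref{item:J}). So let $g\in I_k(a)$ be as in (\ref{item:I}), with $g>\pi_\kappa$. For $k=0$ we use Proposition~\ref{prop:glue}(i), noting that $as=2d$ would give $g=1-a$. For $k\geq1$ and $b\geq0$ we use Proposition~\ref{prop:fold}(i).

Let $k\geq 1$ and $b<0$. Then $a>d/s$, and $-b<as/3$ by Lemma~\ref{lemma:neg}. As $s\geq 4k$, Proposition~\ref{prop:fold}(iii) covers the values $g-\gamma_k(a)\leq ka+\fl{b/2}$. If $(k,s)=(1,4)$, this bound is at least $1$, so it equals $\Delta_k(a)$. In all other cases the first two hypotheses of Proposition~\ref{prop:glue}(ii) hold. So does the third, because $\fl{s/2}\geq 2s/5$ and $a$ is large. This covers the rest of $I_k(a)$.
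\end{proof}

\section{Bounding the Genus on a Non-Normal Scroll}\label{sec:bound}
\subsection{Setup}\label{sec:setup}
Let $S\subset\PP^n$ be a non-degenerate surface of degree $s=n-1+k$, where $0\leq k\leq n-3$. Let $p$ be the genus of a general hyperplane section, and set $\eta=1-\chi(\CO_S)$. Castelnuovo's bound \cite[Theorem 3.7]{harris} and a result of Di Gennaro and Franco \cite[Corollary 3.6]{df} state, respectively, that
\begin{equation}\label{eqn:df}
p\leq k,\qquad \eta\leq\binom{k-p+1}2.
\end{equation}
The singular curve of $S$ has degree at most $p$, so it contains no curve of degree $d$.

For the rest of this section, assume that $1\leq k<\kappa$ and that the normalization $\phi\colon X\to S$ is a scroll $\varpi\colon X\to B$, with $H$ the pullback of a hyperplane. Let $C\subset S$ be a curve of degree $d$ and genus $g$, and let $\widetilde C\equiv aH+bF$ be its strict transform. Our goal is the following.

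\begin{thm}\label{thm:scroll}
If $\pi_\kappa<g<\ell_k$, then $g\in I_k(a)$ and $a\leq d/\ce{s/2}$.
\end{thm}

Since $\phi$ is finite, we omit $\phi_*$ from the notation. Set $\mcQ=\CO_X/\CO_S$ and $j=g-\gamma_k(a)$. Comparing the Hilbert polynomials of $X$ and $S$, and using \eqref{eqn:adj}, we obtain
\begin{gather}
\chi(\mcQ(t))=(p-q)t+\eta-q,\label{eqn:chi}\\
j=aq+\len\big(\CO_X/(\CO_S+\CO_X(-\widetilde C))\big)\geq0.\label{eqn:j}
\end{gather}

Let $\mfc\subset\CO_X$ be the conductor, and let $\Gamma$ be the effective divisor such that $\mfc$ has finite colength in $\CO_X(-\Gamma)$. If $R$ is a one-dimensional local domain with infinite residue field and finite normalization $\overline R$, then $\len(\overline R/\mfc)\leq2\len(\overline R/R)$ \cite[Theorem 12.2.2]{hs}. We apply this at the generic point of each curve in the support of $\mcQ$. Summing with weights given by the degrees, we find
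\begin{equation}\label{eqn:cond}
H\cdot\Gamma\leq2(p-q)\leq2k.
\end{equation}

\begin{lemma}\label{lemma:filter}
Let $\mcL$ be a line bundle on $X$, $A$ an effective divisor on $B$, and $\mcG$ a quotient of $\mcL|_{\varpi^*A}$ as a coherent $\CO_S$-module. Then
\[
\chi(\mcG(t))=\rho\,(t+1+\mcL\cdot F)+\lambda
\]
for integers $\rho,\lambda\geq0$, and the following hold:
\begin{enumerate}[(i)]
\item the cokernel of $\mcL(-\widetilde C)\to\mcG$ has length at most $\rho a+\lambda$;
\item if $\mcL=\CO_X$, the map $H^0(\CO_{\varpi^*A}(H))\to H^0(\mcG(1))$ has rank at least $2\rho+\min\{\lambda,2\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Subtracting the points of $A$ one at a time, we filter $\mcL|_{\varpi^*A}$ with graded pieces isomorphic to $\mcL|_F$ for fibers $F$. Give $\mcG$ the induced filtration. Each fiber embeds in $S$ as a line, so each graded piece of $\mcG$ is either $\mcL|_F$ or its restriction to a finite subscheme of $F$. The formula holds with $\rho$ the number of pieces of the first kind and $\lambda$ the total length of the others.

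A graded piece of the cokernel in (i) is a quotient both of the corresponding piece of $\mcG$ and of $\mcL|_{F\cap\widetilde C}$, which has length $a$. This proves (i). For (ii), global sections are exact on the filtration of $\CO_{\varpi^*A}(H)$, because $H^1(\CO_{\PP^1}(1))=0$. The rank is therefore at least the sum of the ranks on the graded pieces. A piece of the first kind contributes $2$, and a piece of length $l$ contributes $\min\{l,2\}$.
\end{proof}

\subsection{Horizontal Conductors}
We first treat the case in which some component of $\Gamma$ is \emph{horizontal}, that is, not a fiber.

\begin{lemma}\label{lemma:section}
If $\Gamma$ has a horizontal component, then $\Gamma=D+\varpi^*A$ for a section $D$ and an effective divisor $A$ on $B$.
\end{lemma}
\begin{proof}
Let $D$ be a horizontal component, with $\alpha=F\cdot D$ and $e=H\cdot D$. Then $e\leq2k<s$ by \eqref{eqn:cond}. If $\alpha\geq2$, then $D^2=\alpha(2e-\alpha s)<0$, which is impossible. So $D$ is a section. A second horizontal component $D'$ would give $D\cdot D'=H\cdot(D+D')-s<0$. Hence $\Gamma=cD+\varpi^*A$ with $e+\deg A\leq2k$, and we must show that $c=1$.

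Let $R=\phi(D)$, let $\nu$ be the degree of $D\to R$, and let $r$ be the dimension of the span of $R$. Then $r\leq e/\nu$, so $e-r\geq\nu-1$. Let $W$ be the space of linear forms whose pullback vanishes on $D+\varpi^*A$. We have $\CO_X(H-D-\varpi^*A)=\varpi^*L$ for a line bundle $L$ of degree $s-e-\deg A$, and we view $W$ as a subspace of $H^0(B,L)$. Counting conditions gives
\[
\dim W\geq n-r-\deg A\geq n-2k>0,
\]
and hence
\[
0\leq\deg L+1-\dim W\leq k-(e-r)\leq k+1-\nu.
\]

We claim that a general fiber of $B\cong D\to R$ imposes $\nu$ independent conditions on $W$. If not, take $u=k+2-\nu$ general fibers. The sections in $W$ vanishing on all of them form a space $W'$ of dimension at least $\dim W-u(\nu-1)$. This is positive by \eqref{eqn:small}, as $u(\nu-1)\leq(k+1)^2/4$. But $W'$ is a series of degree $\deg L-u\nu$, and
\[
\deg L-u\nu+1-\dim W'\leq k+1-\nu-u<0,
\]
a contradiction.

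Now localize at the generic point $\xi$ of $R$, and set $\mcJ_i=\CO_X(-iD-\varpi^*A)_\xi$. Each $\mcJ_i/\mcJ_{i+1}$ is a vector space of dimension $\nu$ over $\CC(R)$. After dividing by a linear form which does not vanish on $R$, we have $W\subset\CO_{S,\xi}\cap\mcJ_1$. By the claim, $W$ spans $\mcJ_1/\mcJ_2$. A non-zero element of $W$ has order exactly one along $D$, so multiplication by it maps $\mcJ_i/\mcJ_{i+1}$ isomorphically onto $\mcJ_{i+1}/\mcJ_{i+2}$. It follows that $\mcJ_i\subset\CO_{S,\xi}+\mcJ_{i+1}$ for all $i\geq1$. Since $\mcJ_c=\mfc_\xi$, we get $\mcJ_1\subset\CO_{S,\xi}$. Thus $\mcJ_1\subset\mfc_\xi$ and $c=1$.
\end{proof}

\begin{prop}\label{prop:horizontal}
If $\Gamma$ has a horizontal component, then there is an integer $\mu$ with $2\leq\mu\leq p+1$ such that
\[
j\leq pa+\fl{(1-1/\mu)b}+\eta.
\]
\end{prop}
\begin{proof}
Keep the notation of the previous proof. Let $D^+$ be the reduced union of all curves of $X$ mapping onto $R$. These are components of $\Gamma$, so $D^+$ consists of $D$ and possibly some fibers. Thus $F\cdot D^+=1$ and $\chi(\CO_{D^+})=1-q$. Let $\mu$ be the degree of $D^+\to R$. If $\mu=1$, then $(\CO_X)_\xi$ is a valuation ring with residue field $\CC(R)$ and maximal ideal $\mcJ_1\subset\CO_{S,\xi}$. This would give $\mcQ_\xi=0$. Hence $\mu\geq2$.

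Let $\mcG$ be the image of $\mcL=\CO_X(-D^+)$ in $\mcQ$, so that $\mcQ/\mcG=\CO_{D^+}/\CO_R$. By Lemma~\ref{lemma:section}, $\mfc$ contains $\mcL(-\varpi^*A')$ for some effective divisor $A'$. So Lemma~\ref{lemma:filter} applies to $\mcG$ and gives $\chi(\mcG(t))=\rho t+\lambda$. Comparing with \eqref{eqn:chi}, we find
\[
\rho=p-q-(\mu-1)\deg R,\qquad\lambda=\eta-p_a(R).
\]
In particular, $\mu\leq p+1$.

The scheme $Z=D^+\cap\widetilde C$ has length $N=a\mu\deg R+b$. Either $D^+=D$ or $R$ is a line. In both cases $D^+\to R$ factors through a flat map of degree $\mu$ to the normalization $\widetilde R$. The image of $\CO_{\widetilde R}$ in $\CO_Z$ therefore has length at least $\ce{N/\mu}$, and the image of $\CO_R$ has length at least $\ce{N/\mu}-p_a(R)$.

The module in \eqref{eqn:j} surjects onto the cokernel of $\CO_R\to\CO_Z$, and the kernel of this surjection is a quotient of the cokernel of $\mcL(-\widetilde C)\to\mcG$. Lemma~\ref{lemma:filter}(i) now yields
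\[
j\leq aq+\rho a+\lambda+N-\ce{N/\mu}+p_a(R)=pa+b-\ce{b/\mu}+\eta.\qedhere
\]
\end{proof}

\subsection{Vertical Conductors}
Suppose now that $\Gamma$ is a sum of fibers, possibly zero. Then Lemma~\ref{lemma:filter} applies to $\mcQ$ itself, with $\mcL=\CO_X$. By \eqref{eqn:chi} and \eqref{eqn:j},
\begin{equation}\label{eqn:vert}
\rho=p-q,\qquad\lambda=\eta-p\geq0,\qquad j\leq pa+\lambda.
\end{equation}

\begin{prop}\label{prop:vertical}
Suppose that $\Gamma$ is a sum of fibers, and that $H\cdot D\geq k(k+1)-2$ for every section $D$ of $\varpi$. Then $2p+\min\{\lambda,2\}\leq k$.
\end{prop}
\begin{proof}
By \eqref{eqn:df} and \eqref{eqn:vert}, $p+\lambda\leq\binom{k-p+1}2$. For $k\leq2$ this already gives the statement. For $k\geq3$, which we now assume, it gives $p\leq k-2$.

We will replace $\CO_S$ by a larger algebra whose conductor we control. Let $\CO'\subset\CO_X$ be the $\CO_S$-algebra of sections which lie in $\CO_S$ away from a finite set. It contains $\CO_X(-\Gamma)$, and $\CO'/\CO_S$ has finite length.

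Consider an algebra $\CO_S\subsetneq\mcA\subset\CO'$ containing $\mcJ=\CO_X(-\varpi^*A)$. We claim that $\mcA$ has an $\CO_S$-subalgebra of colength one which contains $\CO_X(-\varpi^*A')$, where
\[
\deg A'\leq\max\{2\deg A,\ \deg A+2\}.
\]
Indeed, the finite map $T=\spec\mcA\to S$ is not a closed immersion, so it maps some subscheme $\zeta$ of length two to a reduced point. We take the subalgebra of functions which are constant on $\zeta$. Let $T_0\subset T$ be the zero set of the ideal $\mcJ$; the map $X\to T$ is an isomorphism away from $T_0$. If $\zeta$ is supported on $T_0$, then $\mcJ^2$ vanishes on $\zeta$, and we set $A'=2A$. Otherwise, the part of $\zeta$ outside $T_0$ lies in $\varpi^*A_1$ for an effective divisor $A_1$ of degree at most two, and the rest of $\zeta$ is at most one reduced point. Then $A'=A+A_1$ works.

We start with $\CO'$ and $\varpi^*A=\Gamma$, so that $\deg A\leq2\rho$ by \eqref{eqn:cond}. Apply the claim twice, stopping earlier if $\CO_S$ is reached. We obtain an algebra $\mcA\supset\CO_S$ such that $\mcG=\CO_X/\mcA$ is a quotient of $\CO_{\varpi^*A'}$, with $\deg A'\leq\max\{8\rho,4\}$. In the notation of Lemma~\ref{lemma:filter}, $\mcG$ has the same invariant $\rho$ as $\mcQ$. Its second invariant is at least $\min\{\lambda,2\}$, because that invariant is non-negative for $\CO_X/\CO'$ and increases by one at each step.

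Let $E=\varpi_*\CO_X(H)$. Its invertible quotients correspond to sections of $\varpi$, so they have degree at least $k(k+1)-2$. On the other hand, $\rho+q\leq k-2$ gives
\[
\deg A'+2q\leq\max\{8(k-2),2k\}<k(k+1).
\]
Hence there is no non-zero map $E\to\omega_B(A')$, and Serre duality gives $H^1(E(-A'))=H^1(E)=0$. It follows that $H^0(\CO_X(H))$ has dimension $s+2-2q$ and surjects onto $H^0(\CO_{\varpi^*A'}(H))$. The linear forms on $\PP^n$ form a subspace of codimension $k-2q$, and they map to zero in $H^0(\mcG(1))$. By Lemma~\ref{lemma:filter}(ii), $2\rho+\min\{\lambda,2\}\leq k-2q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scroll}]
If $b<0$, then $a>1$, so $\widetilde C$ is not a section and $\widetilde C^2\geq0$. Thus $a\leq2d/s$ in every case. By Lemma~\ref{lemma:neg}, it is enough to prove that $j\leq\Delta_k(a)$.

Proposition~\ref{prop:horizontal} and \eqref{eqn:vert} show that $j=O(d)$. Since $g>\pi_\kappa$ and $\gamma_k(a)\leq ad$, the number $a$ grows at least linearly with $d$. In particular, \eqref{eqn:df} gives
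\[
\eta\leq a,\qquad pa+\eta\leq ka.
\]
If $\Gamma$ has a horizontal component, we get $j\leq ka+\fl{(1-1/\mu)b}$ with $2\leq\mu\leq k+1$. This is at most $\Delta_k(a)$ for either sign of $b$. If $\Gamma$ is a sum of fibers and $b\geq0$, then $j\leq ka\leq\Delta_k(a)$.

Finally, let $\Gamma$ be a sum of fibers and $b<0$. From $\gamma_k(a)<\ell_k$, \eqref{eqn:asymp}, and \eqref{eqn:ell}, we get $-b\geq wd/(s+w)-O(1)$, where $w=k(k+1)$. Using \eqref{eqn:small},
\[
\frac{-b}a=\frac{-bs}{d-b}\geq\frac{sw}{s+2w}-o(1)=w-\frac{2w^2}{s+2w}-o(1)\geq w-2-o(1).
\]
Every section $D$ satisfies $0\leq D\cdot\widetilde C=a(H\cdot D)+b$, so the integer $H\cdot D$ is at least $w-2$. Proposition~\ref{prop:vertical} applies. Either $p=\fl{k/2}$ and $\lambda\leq(k\bmod2)$, or $p<\fl{k/2}$. Since $\lambda\leq\eta\leq a$, in both cases \eqref{eqn:vert} gives $j\leq\fl{k/2}a+(k\bmod2)\leq\Delta_k(a)$.
\end{proof}

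\section{Classifying Genera}\label{sec:classify}
\subsection{Surfaces of Small Degree}
The link between curves of large genus and surfaces is the following theorem of Eisenbud and Harris.

\begin{thm}[{\cite[Theorem 3.22]{harris}, see also \cite[Theorem 2.8]{petrakiev}}]\label{thm:eh}
Let $0\leq k\leq n-2$, and let $d$ be sufficiently large with respect to $n$. A non-degenerate curve in $\PP^n$ of degree $d$ and genus $g>\pi_k$ lies on a surface of degree at most $n-2+k$.
\end{thm}

\noindent For $k=0$ no such surface exists, and the statement is Castelnuovo's bound.

The next lemma is a standard application of adjunction; see \cite{reid} for stronger results of this kind.

\begin{lemma}\label{lemma:surfaces}
Let $S\subset\PP^n$ be a non-degenerate surface of degree $s=n-1+k$ with $k<\kappa$. Let $X$ be the minimal resolution of its normalization, and let $H$ be the pullback of a hyperplane. Then one of the following holds:
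\begin{enumerate}[(i)]
\item $(X,H)$ is a scroll;
\item $(X,H)=(\PP^2,\CO(2))$ and $n\in\{4,5\}$;
\item $k=1$, $n\leq9$, and $H\equiv-K_X$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $K_X+H$ is not nef. By the cone theorem for surfaces \cite[Theorems 1.24 and 1.28]{km}, it is negative on a $(-1)$-curve, on a fiber of a $\PP^1$-bundle structure, or on a line in $X=\PP^2$. A $(-1)$-curve of this kind would have $H$-degree zero, contradicting minimality. The other two cases give (i) and (ii).

Suppose that $K_X+H$ is nef. Let $q\leq k$ be the geometric genus of a general hyperplane section. Then $2q-2=(K_X+H)\cdot H\geq0$. Since $K_X\cdot H=2q-2-s<0$, the surface $X$ is birationally ruled, and so $K_X^2\leq9$. Hence
\[
0\leq(K_X+H)^2=K_X^2+4q-4-s\leq4k+5-s.
\]
For $k\geq2$ this contradicts $s\geq4k(k+1)$. Thus $k=q=1$ and $n=s\leq9$, and the Hodge index theorem gives $K_X+H\equiv0$.
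\end{proof}

\subsection{Proof of the Classification}\label{sec:proof}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
One direction is Proposition~\ref{prop:exist}. For the other, let $C\subset\PP^n$ be a non-degenerate curve of degree $d$ and genus $g>\pi_\kappa$. Choose a surface $S\supset C$ of least degree $s=n-1+k$. By Theorem~\ref{thm:eh}, $k<\kappa$ and $g\leq\pi_k$. If $k\geq1$ and $g\geq\ell_k$, then (\ref{item:I}) or (\ref{item:J}) holds by Lemma~\ref{lemma:chain}. So we may assume that $g<\ell_k$ whenever $k\geq1$. Let $\phi\colon X\to S$ be as in Lemma~\ref{lemma:surfaces}, and let $\widetilde C$ be the strict transform of $C$.

\smallskip
\noindent{\bf Case 1:} $X$ is a scroll and $\phi$ is finite. For $k\geq1$, Theorem~\ref{thm:scroll} gives (\ref{item:I}). For $k=0$, $S$ is a smooth rational normal scroll, so $g=\gamma_0(a)$. It has a section $D$ of degree at most $\fl{s/2}$, and $D\cdot C\geq0$ gives $a\leq d/\ce{s/2}$.

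\smallskip
\noindent{\bf Case 2:} $X$ is a scroll and $\phi$ contracts a curve $D$. Then $D$ is a section, $D\equiv H-sF$, and $D\cdot\widetilde C=b\geq0$. Set $t=m+1-a\geq0$. The scheme $tD\cap\widetilde C$ has length $tb$. Functions on $S$ near $\phi(D)$ restrict to this scheme through $H^0(\CO_{tD})$. Since $\CO_D(-iD)$ has degree $is$, that space has dimension at most $\sum_{i=0}^{t-1}(is+1)$. Hence
\[
g\geq p_a(\widetilde C)+\sum_{i=0}^{t-1}(b-1-is)\geq\gamma_k(a+t)=M_k.
\]
Thus $g\in J_k$. For $k=0$ we have $J_0=I_0(m+1)$, so (\ref{item:I}) or (\ref{item:J}) holds.

\smallskip
\noindent{\bf Case 3:} $X=\PP^2$. If $n=5$, then $S$ is the Veronese surface and (\ref{item:ver}) holds. If $n=4$, then $k=1$ and $g\geq p_a(\widetilde C)=d^2/8-O(d)$. By \eqref{eqn:ell} this contradicts $g<\ell_1$.

\smallskip
\noindent{\bf Case 4:} $H\equiv-K_X$ and $s=n\leq9$. Then $X$ is a weak del Pezzo surface and $S$ is its anticanonical model, which is normal with rational double points. We refer to \cite[Chapter 8]{dolgachev} for this and the other facts on del Pezzo surfaces used here.

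Let $D$ be the divisorial part of the scheme $\phi^{-1}(C)$; compare \cite{av}. Then $\phi_*\CO_X(-D)$ is the ideal sheaf of $C$. Locally over $S$, the sheaf $\CO_X(-D)$ receives a map from a free sheaf with cokernel of finite length. Since $R^1\phi_*\CO_X=0$, it follows that $R^1\phi_*\CO_X(-D)=0$. Thus $\chi(\CO_D)=\chi(\CO_C)$, and we have $H\cdot D=d$ and $D^2=2g-2+d$.

The Picard lattice of $X$ with its canonical class is isomorphic to that of a smooth del Pezzo surface $X'\subset\PP^n$. We view $D$ as a class on $X'$. Since $g>\pi_2$, \eqref{eqn:asymp} gives $D^2>d^2/(n+1)$. For any line $L\subset X'$ we have $(H+L)^2=n+1$, so the Hodge index theorem gives
\[
d+L\cdot D=(H+L)\cdot D\geq\sqrt{(n+1)D^2}>d.
\]
All other curves on $X'$ have non-negative self-intersection, and so they too meet $D$ positively. Thus $D$ is ample. An ample class on a del Pezzo surface of degree at least three is basepoint free, so $|D|$ contains a smooth curve, and (\ref{item:dp}) holds.
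\end{proof}

\subsection{The First Gap}\label{sec:gap}
\begin{proof}[Proof of Theorem~\ref{thm:gap}]
The lower bound is Proposition~\ref{prop:low}. For the upper bound, note that $\kappa'\leq\kappa$. Take a real number $\sigma$ with $n-2+\kappa'<\sigma<n-1+\kappa'$, and set $\theta_k=\sqrt{1-s/\sigma}$ for $0\leq k<\kappa'$. In the limit $\sigma\to n-1+\kappa'$ we have
\[
s^2\theta_k^2\geq\frac{s^2}{s+1}>n-2\geq4k^2(k+1)^2.
\]
So for $\sigma$ close enough to this limit, $s\theta_k>2k(k+1)$ for all $k<\kappa'$. The analytic functions $1/\theta_k$ of $\sigma$ are linearly independent, as they become unbounded at different points. After excluding countably many $\sigma$, we may thus assume that their values are linearly independent over $\mathbb Q$. It suffices to find, for each such $\sigma$, a constant $T$ such that for all large $d$ some integer
\[
g=\fl{d^2/(2\sigma)+\tau d},\qquad0\leq\tau\leq T,
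\]
does not occur.

Comparing coefficients of $d^2$, we see that such a $g$ can appear in Theorem~\ref{thm:main} only as an element of $I_k(a)$ with $k<\kappa'$. Here we use that $\kappa'=1$ when $n\leq9$. Fix $k<\kappa'$ and write $\theta=\theta_k$. View $\gamma_k$ as a quadratic polynomial in a real variable, with symmetry $\gamma_k(c-a)=\gamma_k(a)$. Let $x_k(g)$ be the smaller solution of $\gamma_k(x)=g$. Near this solution the derivative of $\gamma_k$ is $(\theta+o(1))d$. Therefore
\begin{equation}\label{eqn:flow}
x_k(g)=x_k\big(d^2/(2\sigma)\big)+\tau/\theta+o(1).
\end{equation}

Suppose that $g\in I_k(a)$. Then $b=(\pm\theta+o(1))d$ and $a=(1\mp\theta+o(1))d/s$. We have $\Delta_k(a)\leq ka$ when $b<0$. According to the sign of $b$, we obtain
\begin{align*}
0&\leq x_k(g)-a\leq\frac k{k+1}+\frac{k(1-\theta)}{s\theta}+o(1),\qquad\text{or}\\
0&\leq x_k(g)-(c-a)\leq\frac{k(1+\theta)}{s\theta}+o(1).
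\end{align*}
So the class of $x_k(g)$ in $\mathbb R/\mathbb Z$ lies in one of two arcs which do not depend on $\tau$. Their total length tends to $k/(k+1)+2k/(s\theta)<1$. Their complement thus contains an arc $U_k$ whose length, for large $d$, exceeds a positive constant depending only on $n$ and $\sigma$.

By Kronecker's theorem, the ray $\tau\mapsto(\tau/\theta_k)_{k<\kappa'}$ is dense in the torus $(\mathbb R/\mathbb Z)^{\kappa'}$. By compactness, a long enough segment $0\leq\tau\leq T$ meets every box with sides of a given positive length. In view of \eqref{eqn:flow}, for large $d$ we can choose $\tau\in[0,T]$ so that $x_k(g)\in U_k$ for all $k<\kappa'$. This $g$ does not occur.
\end{proof}

\end{document}
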